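\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}

\title{Determining the band gaps of the differential Laplacian on disordered networks in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waves in thin branching structures are modeled by the differential Laplacian on a metric network. Simulations by Maher, Marzuola, and Newhall found troughs in its eigenvalue density for networks built from disordered point patterns, and left open whether the troughs are gaps in the thermodynamic limit. Here, we prove a gap criterion for triangulated networks of any size, in which neighboring faces may exchange length at a quadratic cost. For the Delaunay network of the uniformly randomized square lattice with perturbation strength $a$, we prove that the lower gap persists for $a\le0.1$ and the upper gap for $a\le0.078$, and that no gap remains at $a=0.3$. We find one of the four gap edges exactly and the other three up to $O(a^2)$. By contrast, the Gabriel network of this pattern and the networks of hard-disk fluids have no gaps. For the equilateral $n\times n$ square network with diagonals at any concentration strictly between zero and one, the gaps close like $(\ln n)^{-1/2}$, and we compute the constant.
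\end{abstract}

\section{Introduction}

A band gap is a range of frequencies at which a material transmits no waves. Disordered materials can have band gaps, but these are hard to establish by simulation. Rare local arrangements, absent from every sample of practical size, may fill an apparent gap as the system grows \cite{KST}. This difficulty arises for networks of thin waveguides, which are modeled by the Laplacian on a metric network \cite{BK}.

Maher, Marzuola, and Newhall \cite{MMN} computed the spectra of metric networks obtained by tessellating patterns of about 400 points. These patterns included uniformly randomized lattices (URLs), stealthy hyperuniform patterns, and hard-disk fluids. They observed an island of eigenvalues between two troughs, which widen when the edge lengths are narrowly distributed and when triangular faces are plentiful. Their evidence is numerical, and they name the thermodynamic limit and three-dimensional networks as open directions. A subsequent study of beam networks \cite{LMNH} is also numerical.

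In this work, we turn both observed trends into quantitative theorems. Our main result, Theorem \ref{thm:main}, concerns the principal example of Ref.~\cite{MMN}, the Delaunay network of the $\Z^2$ URL with perturbation strength $a$. Write the eigenvalues as $\lambda=-k^2$. We show that for explicit ranges of $a$ the infinite network has two gaps in $k$, and that they are
\begin{equation}\label{eq:intro}
\left(\frac{2\pi}{2+\sqrt2-a/\sqrt2},\ \frac{\pi}{\sqrt2+a}\right)
\qquad\text{and}\qquad
\left(\frac{\pi}{1-a},\ \frac{4\pi}{2+\sqrt2}\right)
\end{equation}
up to errors $O(a^2)$ in the endpoints. The endpoint $\pi/(1-a)$ is exact. We also prove that several of the troughs in Ref.~\cite{MMN} are not gaps, and we find the sharp asymptotic dependence of the trough width on the concentration of triangles and the system size (Theorem \ref{thm:log}).

Several earlier results are close to ours. For equilateral networks, the spectrum is determined by the normalized graph Laplacian \cite{vB,Pan}. In Refs.~\cite{KM,CEG}, the authors bound extreme eigenvalues of combinatorial networks by fractional decomposition into odd cycles or cliques. Together, these results give gaps for equilateral triangulations, and we borrow the idea of decomposition from them. In Ref.~\cite{DKO}, the authors open gaps of unspecified width by inserting equilateral odd cycles at the vertices. Gaps are located by bracketing in Ref.~\cite{LP}, and covers by stars and by faces give lower eigenvalue bounds in Refs.~\cite{ACS,MP}. Localization and the density of states for independent random edge lengths are treated in Refs.~\cite{KP,LPPV}. In a URL, however, moving a point lengthens some edges, shortens others, and can change the triangulation, so the extremal configurations cannot be found by monotonicity. The same obstacle occurs for randomly displaced potentials \cite{BLS}. Our main new tool for overcoming it is the exchange of length between faces in Theorem \ref{thm:transfer}.

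Section \ref{sec:bg} collects standard facts about metric networks. In Sec.~\ref{sec:methods}, we define the ensembles and prove the gap criterion, which we apply in Sec.~\ref{sec:results}. Section \ref{sec:concl} lists what remains open.

\section{Mathematical Background}\label{sec:bg}

This section recalls two standard tools \cite{BK}. The first excludes a point from the spectrum, and the second places a point in it.

\subsection{Metric networks}

Let $\Gamma=(\V,\E)$ be a finite or infinite metric network. Unless stated otherwise, its degrees $d_v$ are bounded and its edge lengths satisfy $0<\ell_-:=\inf\ell_e\le\ell_+:=\sup\ell_e<\infty$. Let $H^1_\Gamma$ be the space of continuous functions $\Psi$ with $\Psi,\Psi'\in L^2$. The Laplacian $\Delta$ with Neumann--Kirchhoff conditions is defined by the form $-\int|\Psi'|^2$ on $H^1_\Gamma$. We set
\[
\Sigma(\Gamma)=\{k\ge0:-k^2\in\operatorname{spec}\Delta\},\qquad
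h_k(\Psi,\Phi)=\int_\Gamma(\Psi'\Phi'-k^2\Psi\Phi).
\]
For compact $\Gamma$, we list these \emph{wavenumbers} with multiplicity as $k_1\le k_2\le\cdots$, and $N(k)$ counts those below $k$.

If $\sin k\ell_e\neq0$ on every edge, then vertex values $f_v$ extend uniquely to a solution of $\Psi''=-k^2\Psi$ on the edges. The flux condition at $v$ becomes
\begin{equation}\label{eq:vertex}
\sum_{e=vw}\frac{f_w-f_v\cos k\ell_e}{\sin k\ell_e}=0.
\end{equation}
For $0<\varphi<\pi$, define
\begin{equation}\label{eq:q}
q_\varphi(x,y)=\frac12\Big[\cot\frac\varphi2\,(x+y)^2-\tan\frac\varphi2\,(x-y)^2\Big]
=\frac{(x^2+y^2)\cos\varphi+2xy}{\sin\varphi}.
\end{equation}
Differentiating the first expression gives
\begin{equation}\label{eq:mono}
\partial_\varphi q_\varphi(x,y)\le-\tfrac12(x^2+y^2).
\end{equation}

\begin{lemma}\label{lem:form}
Suppose that the numbers $k\ell_e$ all lie in a compact subset of $(0,\pi)$, or all lie in a compact subset of $(\pi,2\pi)$. Put $\varphi_e=|k\ell_e-\pi|$. If, for some $\varepsilon>0$,
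\[
Q(f):=\sum_{e=vw}q_{\varphi_e}(f_v,f_w)\ge\varepsilon\sum_vf_v^2\qquad\text{for all }f\in\ell^2(\V),
\]
then $k\notin\Sigma(\Gamma)$. For compact $\Gamma$, we have $N(k)=|\V|$ in the first case and $N(k)=|\E|$ in the second.
\end{lemma}

\begin{proof}
The space $H^1_\Gamma$ is the topological direct sum of the functions that vanish at all vertices and the edgewise solutions with vertex values in $\ell^2(\V)$. Integration by parts shows that the summands are $h_k$-orthogonal. On the first, $h_k$ describes decoupled Dirichlet intervals. It is boundedly invertible there, with negative index $0$ in the first case and $|\E|$ in the second. On the other summand, integration by parts gives $h_k=-kQ$ in the first case and $h_k=kQ$ in the second. Hence $h_k$ is boundedly invertible, so $k\notin\Sigma(\Gamma)$. Finally, $N(k)$ is the negative index of $h_k$.
\end{proof}

\subsection{Quasimodes}

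A \emph{patch} $\Lambda$ is a finite set of vertices together with all edges incident to them. An \emph{$\varepsilon$-quasimode} at $k>0$ on $\Lambda$ is a nonzero $\Psi\in H^1_\Gamma$ that vanishes on all other vertices and edges and satisfies
\[
|h_k(\Psi,\Phi)|\le\varepsilon\|\Psi\|_{H^1}\|\Phi\|_{H^1(\Lambda)}\quad\text{for all }\Phi.
\]
On $H^1_\Gamma$, the form $h_k$ is represented by the bounded self-adjoint operator $(-\Delta-k^2)(1-\Delta)^{-1}$. The spectral theorem, the density of compactly supported functions, and a cutoff applied to $\Phi$ give the first of the following facts.
\begin{itemize}
\item[(Q1)] We have $k\in\Sigma(\Gamma)$ if and only if there are $\varepsilon$-quasimodes for every $\varepsilon>0$. In a compact network, $M$ of them on edge-disjoint patches force $M$ wavenumbers within $O(\varepsilon)$ of $k$.
\item[(Q2)] Rescaling the edges of the patch by factors within $\delta$ of $1$ turns an $\varepsilon$-quasimode into an $O(\varepsilon+\delta)$-quasimode.
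\item[(Q3)] On a network of polynomial growth, a nonzero bounded solution of $\Delta\Psi=-k^2\Psi$ implies $k\in\Sigma(\Gamma)$. This is Shnol's theorem \cite[Sec.~3.2]{BK}.
\end{itemize}

\section{Methods}\label{sec:methods}

We begin with the random networks and their limiting spectrum, and then prove the gap criterion.

\subsection{Point Patterns and Tessellation Schemes}

The $\Z^2$ URL \cite{KKT} consists of the points $v+\bu_v$, $v\in\Z^2$, where the $\bu_v$ are independent and uniform on $[-a/2,a/2]^2$. We assume throughout that $0<a<1/3$, which covers all values used in Ref.~\cite{MMN}. The $A_2$ URL applies the same displacements to the triangular lattice of unit spacing.

The Gabriel network keeps those Delaunay edges whose diametral disks contain no other point. The Delaunay-centroidal network joins the centroids of adjacent Delaunay triangles. Edges have their Euclidean lengths unless stated otherwise.

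In the $\Z^2$ URL, call a segment $\mathbf p\mathbf q$ joining displaced nearest neighbors an \emph{axis edge}, and let $\mathbf r$ be any other point. In the product $(\mathbf p-\mathbf r)\cdot(\mathbf q-\mathbf r)$, one coordinate contributes at least $(1-a)^2$ and the other at least $-a(1+a)$. The product is thus at least $1-3a>0$, so every axis edge is a Gabriel edge and a Delaunay edge. The axis edges bound convex quadrilateral \emph{cells}. In each cell, the Delaunay network adds the diagonal whose two opposite angles sum to less than $\pi$.

We call the Delaunay network on an $n\times n$ torus, $n\ge3$, \emph{admissible} if all displacements lie in $(-a/2,a/2)^2$ and no cell is cocircular. It has $|\V|=n^2$ and $|\E|=3n^2$. Define
\[
\Sigma_a=\text{the closure of the union of }\Sigma(\Gamma)\text{ over all admissible }\Gamma.
\]
This set increases with $a$. By (Q1) and (Q2), it contains the spectrum of any network whose patches are limits of patches of admissible networks.

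\begin{lemma}\label{lem:rect}
Let $\bu_{(j_1,j_2)}=(x_{j_1},y_{j_2})\in[-a/2,a/2]^2$, so that all cells are rectangles. For any choice of one diagonal per cell, the spectrum of the resulting network lies in $\Sigma_a$.
\end{lemma}

\begin{proof}
Shrink the displacements slightly and fix a finite block of cells. Visit its rows from bottom to top, each from left to right. The upper right corner of the current cell belongs to no earlier cell. Moving it just inside or just outside the circle through the other three corners selects either diagonal. If those corners have moved by $O(\delta)$, a move of size $O(\delta)$ suffices. There are finitely many steps, so the total perturbation tends to zero with $\delta$.
\end{proof}

\subsection{Boundary Conditions}

The finite networks in Ref.~\cite{MMN} come from the periodic URL. Edges that cross the boundary of the box are cut there (\emph{clip}), removed (\emph{delete}), or removed along with the resulting dangling edges (\emph{prune}). Dangling ends may carry Dirichlet or Neumann conditions. All these choices have the thermodynamic limit $\Sigma_a$.

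\begin{lemma}\label{lem:limit}
The infinite Delaunay network of the $\Z^2$ URL almost surely has spectrum $\Sigma_a$. For the $n\times n$ network with any of the three boundary conditions, a compact interval disjoint from $\Sigma_a$ contains $O(n)$ wavenumbers. An open interval that meets $\Sigma_a$ contains at least $cn^2$ wavenumbers, for some $c>0$, with probability tending to one.
\end{lemma}

\begin{proof}
By (Q3), each wavenumber of an admissible network is in the spectrum of its periodic lift. Each patch of the lift occurs at a given location of the URL, to any given accuracy, with positive probability. Distant locations are independent. The law of large numbers, (Q1), and (Q2) give the bound $cn^2$. Applied to a countable dense subset of $\Sigma_a$, they also show that the spectrum of the infinite network contains $\Sigma_a$. Conversely, almost surely every patch of the infinite network is a patch of an admissible one.

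The finite network and its periodic parent differ in $O(n)$ edges. Imposing Dirichlet conditions at the endpoints of these edges changes each counting function by $O(n)$. The two networks then differ only by $O(n)$ decoupled intervals of bounded length. The parent is almost surely admissible, so it has no wavenumbers outside $\Sigma_a$.
\end{proof}

\subsection{A Gap Criterion}

We call a network \emph{triangulated} if it has a family of 3-cycles, called faces, such that each edge lies in exactly two of them. A \emph{transfer} $t$ assigns to each edge $e$ and its two faces $T,T'$ numbers $t_{e,T}=-t_{e,T'}$. We regard $t_{e,T}$ as length that $T$ receives from $T'$, and define the corrected perimeter
\begin{equation}\label{eq:P}
P_T(k,t)=\sum_{e\in T}\Big(\ell_e+t_{e,T}+\frac{2k\,t_{e,T}^2}{k\ell_e-\pi}\Big).
\end{equation}

\begin{theorem}\label{thm:transfer}
Let $\Gamma$ be triangulated and let $t$ be any transfer. Then $k\notin\Sigma(\Gamma)$ in each of the following cases:
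\begin{itemize}
\item[(a)] $0<k<\pi/\ell_+$ and $\inf_TkP_T(k,t)>2\pi$;
\item[(b)] $k>\pi/\ell_-$ and $\sup_TkP_T(k,t)<4\pi$.
\end{itemize}
For compact $\Gamma$, we have $N(k)=|\V|$ in case (a) and $N(k)=|\E|$ in case (b).
\end{theorem}

\begin{proof}
Let $\tau_{e,T}=-kt_{e,T}$ in case (a) and $\tau_{e,T}=kt_{e,T}$ in case (b). Put
\[
\varphi_e=|k\ell_e-\pi|,\qquad \eta_e=2\tau_{e,T}^2/\varphi_e,\qquad
\theta_e=\varphi_e+\eta_e,\qquad \psi_{e,T}=\theta_e+\tau_{e,T}.
\]
Minimizing over $\tau_{e,T}$ shows that $\psi_{e,T}\ge7\varphi_e/8>0$. In both cases, the hypothesis says that $\sum_{e\in T}\psi_{e,T}\le\pi-3\varepsilon$ for some $\varepsilon>0$ and all $T$. Since $\theta_e$ is the mean of two of the $\psi$'s, we have $\varphi_e\le\theta_e\le\pi-3\varepsilon$. The numbers $k\ell_e$ therefore lie in a compact set as required by Lemma \ref{lem:form}.

We first show that each edge form dominates the mean of the forms assigned to its two faces. Dropping subscripts, the claim is
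\begin{equation}\label{eq:split}
q_\varphi\ge\tfrac12(q_{\theta+\tau}+q_{\theta-\tau}).
\end{equation}
Because $0\le\eta<\pi$,
\[
\sin\frac\eta2\ge\frac\eta\pi\ge\frac{\tau^2}4\cdot\frac2\varphi\ge\sin^2\frac\tau2\,\cot\frac\varphi2.
\]
Using also $\sin(\theta/2)\ge\sin(\varphi/2)$, we obtain
\[
\tan\frac\theta2-\tan\frac\varphi2=\frac{\sin(\eta/2)}{\cos(\theta/2)\cos(\varphi/2)}\ge\frac{1-\cos\tau}{\sin\theta}.
\]
Since $\tan(\theta/2)=(1-\cos\theta)/\sin\theta$, this rearranges to
\[
\cot\frac\varphi2\ge\frac{\sin\theta}{\cos\tau-\cos\theta}
=\frac12\Big(\cot\frac{\theta+\tau}2+\cot\frac{\theta-\tau}2\Big).
\]
By the inequality between harmonic and arithmetic means, $\tan(\varphi/2)$ is then at most the mean of $\tan((\theta\pm\tau)/2)$. These two bounds and Eq.~\eqref{eq:q} prove Eq.~\eqref{eq:split}.

Next, take a triangle with vertex values $f_1,f_2,f_3$ and positive numbers $\psi_1+\psi_2+\psi_3=\pi$, where $\psi_i$ belongs to the edge opposite vertex $i$. Let $s_i=\sin\psi_i$. The identity $\cot\psi_2+\cot\psi_3=s_1/(s_2s_3)$ and its permutations give
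\[
q_{\psi_1}(f_2,f_3)+q_{\psi_2}(f_3,f_1)+q_{\psi_3}(f_1,f_2)=\frac{(s_1f_1+s_2f_2+s_3f_3)^2}{s_1s_2s_3}\ge0.
\]
On each face, we can increase all three $\psi_{e,T}$ by at least $\varepsilon$ to reach the sum $\pi$. Equation \eqref{eq:mono} thus gives $\sum_{e\in T}q_{\psi_{e,T}}\ge\varepsilon\sum_{v\in T}f_v^2$. Summing over the faces and using Eq.~\eqref{eq:split}, we find $Q(f)\ge\varepsilon\sum_vf_v^2$. Lemma \ref{lem:form} completes the proof.
\end{proof}

Taking $t=0$ gives gaps that depend only on the extreme edge lengths and perimeters.

\begin{corollary}\label{cor:basic}
If all face perimeters of a triangulated network lie in $[P_-,P_+]$, then its spectrum is disjoint from $(2\pi/P_-,\pi/\ell_+)$ and from $(\pi/\ell_-,4\pi/P_+)$.
\end{corollary}

\section{Results and Discussion}\label{sec:results}

We first identify ensembles that have no gaps. We then locate the gaps of the Delaunay networks of URLs, and finally quantify the effect of triangular faces.

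\subsection{Comparison of Point Patterns and Tessellations}

By an infinite hard-disk fluid we mean a Gibbs measure of positive finite activity. Thus, given the points outside a bounded region, the points inside form a Poisson process conditioned on nonoverlap.

\begin{proposition}\label{prop:nogap}
The following networks almost surely have spectrum $[0,\infty)$:
\begin{itemize}
\item[(a)] the Gabriel network of the $\Z^2$ URL, for every $0<a<1/3$;
\item[(b)] the Delaunay, Gabriel, and Delaunay-centroidal networks of an infinite hard-disk fluid.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The polar grid $\big((r+j_1)\cos(j_2/r)-r,\ (r+j_1)\sin(j_2/r)\big)$ tends to $\Z^2$ on every finite block as $r\to\infty$. Its cells are trapezoids with two adjacent obtuse angles. Each diagonal is opposite one of these angles, so neither is a Gabriel edge. This is an open condition. Hence every patch of the square network occurs in the Gabriel network, to any accuracy. The square network has the bounded solution $e^{ik(x_1+x_2)}$ for every $k$, and (Q1)--(Q3) apply.

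(b) Let $\ell$ exceed the diameter of the hard disks. Consider the event that a given circle of radius $5\ell$ encloses exactly seven points, close to its center and to the vertices of a concentric regular hexagon of side $\ell$. The conditional probability of this event is bounded below, whatever the exterior configuration. It therefore occurs somewhere almost surely, for every rational $\ell$ above the diameter and every accuracy.

Each of the three networks then contains nearly regular hexagonal cycles, of side $\ell$ or $\ell/\sqrt3$. Given $k>0$, choose the side close to a large multiple of $2\pi/k$. A sine wave that runs around the cycle and vanishes at its vertices is a quasimode at $k$. These networks lack uniform bounds on lengths and degrees, but quasimodes imply spectrum without such bounds.
\end{proof}

The troughs found in Ref.~\cite{MMN} for these ensembles are therefore not gaps of the infinite system.

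\subsection{Effects of Geometric Disorder}

We now state the main result. Let $P_0=2+\sqrt2$ be the perimeter of an unperturbed face, and let $P_+(a)=2\sqrt{(1+a)^2+a^2}+\sqrt2(1+a)$.

\begin{theorem}\label{thm:main}
The limiting spectrum $\Sigma_a$ of the Delaunay network of the $\Z^2$ URL has the following properties.
\begin{itemize}
\item[(a)] The intervals
\[
I_1=\Big(\frac{2\pi}{P_0-2a-5a^2},\ \frac{\pi}{\sqrt2+a+2a^2}\Big),\qquad
I_2=\Big(\frac{\pi}{1-a},\ \frac{4\pi}{P_+(a)}\Big)
\]
are nonempty and disjoint from $\Sigma_a$ for $a\le0.1$ and $a\le0.078$, respectively. In these ranges, every admissible network has $N=|\V|$ on $I_1$ and $N=|\E|$ on $I_2$.
\item[(b)] Let $(\alpha_i,\beta_i)$ be the maximal gap of $\Sigma_a$ that contains $I_i$. Then $\alpha_2=\pi/(1-a)$, and as $a\to0$,
\[
\alpha_1=\frac{2\pi}{P_0-a/\sqrt2}+O(a^2),\qquad
\beta_1=\frac{\pi}{\sqrt2+a}+O(a^2),\qquad
\beta_2=\frac{4\pi}{P_0}+O(a^2).
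\]
\item[(c)] For $a\ge(2-\sqrt2)/4\approx0.146$, the upper gap is filled, i.e., $[\pi,4\pi/P_0]\subset\Sigma_a$. For $0.3\le a<1/3$, we have $\Sigma_a=[0,\infty)$.
\end{itemize}
\end{theorem}

The proof has two halves. Lemmas \ref{lem:outer} and \ref{lem:star} bound the wavenumbers of every admissible network, with constants independent of the network. Lemma \ref{lem:examples} constructs configurations that attain the bounds.

Let $\bd_{v,e}$ be the unit vector along the unperturbed edge $e$, pointing away from $v$, and let $\ell_e^0\in\{1,\sqrt2\}$ be the unperturbed length. Projecting $e=vw$ onto its unperturbed direction gives
\begin{equation}\label{eq:lin}
\ell_e=\ell_e^0-\bu_v\cdot\bd_{v,e}-\bu_w\cdot\bd_{w,e}+r_e,\qquad 0\le r_e=O(a^2).
\end{equation}
Axis edges have lengths in $[1-a,\sqrt{(1+a)^2+a^2}]$, and diagonals have lengths in $[\sqrt2(1-a),\sqrt2(1+a)]$. For an axis edge $e=vw$ of a face $T$, let $\boldsymbol\nu_{e,T}$ be the unperturbed outward unit normal, and set
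\[
\sigma_{e,T}=(\bu_v+\bu_w)\cdot\boldsymbol\nu_{e,T}.
\]
With $\sigma=0$ on diagonals, this is a transfer, and $|\sigma_{e,T}|\le a$.

\begin{lemma}\label{lem:outer}
For $a\le0.1$, every admissible network satisfies $k_{|\V|}\le2\pi/(P_0-2a-5a^2)$. As $a\to0$, it also satisfies
\[
k_{|\V|}\le\frac{2\pi}{P_0-a/\sqrt2}+O(a^2),\qquad k_{|\E|+1}\ge\frac{4\pi}{P_0}-O(a^2).
\]
\end{lemma}

\begin{proof}
We use a different transfer for each bound.

\emph{The explicit bound.} Take $t=-\sigma/\sqrt2$. By symmetry, it suffices to consider the face with vertices $(0,0),(1,0),(0,1)$. Call their displacements $\bu,\bu',\bu''$. Equation \eqref{eq:lin} gives
\[
\sum_{e\in T}(\ell_e+t_{e,T})\ge P_0+\Big(1+\frac1{\sqrt2}\Big)(u'_1+u''_2)-\Big(1-\frac1{\sqrt2}\Big)(u_1+u_2)\ge P_0-2a.
\]
Let $k=2\pi/(P_0-2a-5a^2)$. For $a\le0.1$ we have $k<2$. Thus $k\ell_+<\pi$, and $\pi-k\ell_e>0.93$ on axis edges. Since $t^2\le a^2/2$, each of the two nonzero quadratic terms in Eq.~\eqref{eq:P} is at least $-2.2a^2$. Hence $kP_T(k,t)>2\pi$, and Theorem \ref{thm:transfer}(a) gives $N(k)=|\V|$.

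\emph{The sharp bound on $k_{|\V|}$.} Let $e,e'$ be the edges of $T$ at $v$, and put $c_{v,T}=-\bu_v\cdot(\bd_{v,e}+\bd_{v,e'})$. By Eq.~\eqref{eq:lin}, the perimeter of $T$ is at least $P_0+\sum_{v\in T}c_{v,T}$. Around a vertex,
\[
\sum_{T\ni v}c_{v,T}=-2\,\bu_v\cdot\mathbf F_v,\qquad \mathbf F_v:=\sum_{e\ni v}\bd_{v,e}.
\]
The four axis directions cancel, so $\mathbf F_v=(\epsilon+\epsilon',\epsilon-\epsilon')/\sqrt2$ with $\epsilon,\epsilon'\in\{0,\pm1\}$. Its $\ell^1$ norm is at most $\sqrt2$, and therefore $|\bu_v\cdot\mathbf F_v|\le a/\sqrt2$.

Let $\vartheta_{v,T}$ be the unperturbed angle of $T$ at $v$, and put $c'_{v,T}=-(\vartheta_{v,T}/\pi)\,\bu_v\cdot\mathbf F_v$. The numbers $c$ and $c'$ have the same sum around $v$. The faces at $v$ form a cycle of length at most eight. The partial sums of $c'-c$ along this cycle thus define a transfer of size $O(a)$, across the edges at $v$, that gives each face the net amount $c'_{v,T}-c_{v,T}$.

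Let $t$ be the sum of these transfers over all vertices. Since the angles of a face sum to $\pi$,
\[
\sum_{e\in T}(\ell_e+t_{e,T})\ge P_0+\sum_{v\in T}c'_{v,T}\ge P_0-a/\sqrt2.
\]
For small $a$ and $k$ near $2\pi/P_0$, the numbers $\pi-k\ell_e$ are bounded below by a positive constant. The quadratic terms in Eq.~\eqref{eq:P} are then $O(a^2)$. Theorem \ref{thm:transfer}(a) applies at $k=2\pi/(P_0-a/\sqrt2-Ca^2)$ for a large constant $C$.

\emph{The bound on $k_{|\E|+1}$.} This step uses the Delaunay condition. Let a diagonal of length $d$ split a cell into triangles whose other sides are $l_1,l_2$ and $l_3,l_4$. The angles opposite the diagonal sum to less than $\pi$, so their cosines have a positive sum:
\[
\frac{l_1^2+l_2^2-d^2}{2l_1l_2}+\frac{l_3^2+l_4^2-d^2}{2l_3l_4}>0.
\]
With $S=\sum_i(l_i-1)$, this gives $d^2\le2+S+O(a^2)$. The two perimeters therefore sum to
\[
4+S+2d\le2P_0+(1+1/\sqrt2)S+O(a^2).
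\]
By Eq.~\eqref{eq:lin}, $S$ equals the sum of $\sigma_{e,T}$ over the four sides of the cell, up to $O(a^2)$.

Take $t=-(1+1/\sqrt2)\sigma$ on the axis edges. On each diagonal, choose $t=O(a)$ so that the two faces of the cell have equal values of $\sum_{e\in T}(\ell_e+t_{e,T})$. These values are then at most $P_0+O(a^2)$. Since $4\pi/P_0>\pi$, Theorem \ref{thm:transfer}(b) applies at $k=4\pi/(P_0+Ca^2)$ for large $C$ and small $a$. It gives $N(k)=|\E|$.
\end{proof}

A single diagonal can be as long as $\sqrt2+\sqrt2a$. The next lemma shows that the bottom of the island is governed by the smaller length $\sqrt2+a$. The reason is that no displacement of a vertex stretches two of its diagonals maximally.

\begin{lemma}\label{lem:star}
For $a\le0.1$, every admissible network satisfies $k_{|\V|+1}\ge\pi/(\sqrt2+a+2a^2)$.
\end{lemma}

\begin{proof}
In coordinates along and across its unperturbed direction, a diagonal is a vector $(\sqrt2+p,p')$ with $|p|+|p'|\le\sqrt2a$. Its remainder in Eq.~\eqref{eq:lin} thus satisfies
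\[
r_e\le\frac{(\sqrt2a-|p|)^2}{2(\sqrt2-|p|)}\le\frac{a^2}{\sqrt2}.
\]
Put $B=1/\sqrt2+3a^2/8$ and $b=\frac12\sqrt{(1+a)^2+a^2}$. We can cut every edge in two so that the piece at $v$ has length at most $B-\bu_v\cdot\bd_{v,e}$ for a diagonal, and at most $b$ for an axis edge. The pieces at $v$ fit inside a star with four arms of length $b$ and four arms of lengths $B\pm x$, $B\pm y$. Here $x\ge y\ge0$ are the absolute components of $\bu_v$ along the diagonal directions, so
\[
x+y\le a/\sqrt2,\qquad x^2+y^2\le a^2/2.
\]
Extending a function by constants to these stars preserves $\int|\Psi'|^2$ and does not decrease $\int|\Psi|^2$. Each of the $|\V|$ stars has one zero mode. By the min--max principle, $k_{|\V|+1}$ is at least the smallest positive wavenumber of any of the stars.

Set $s=a/2+5a^2/8$ and $k=\pi/(2B+2s)=\pi/(\sqrt2+a+2a^2)$. All arms except possibly the one of length $B+x$ are shorter than $B+s$. An eigenmode with wavenumber $\kappa\in(0,k)$ that vanished at the center would therefore live on one arm, contradicting the flux condition. Any such $\kappa$ must then be a zero of
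\[
F(\kappa)=4\tan\kappa b+\sum_{z=\pm x,\pm y}\tan\kappa(B+z).
\]
If $x\le s$, then $F>0$ on $(0,k)$. If $x>s$, then $F$ is positive up to its first pole and increases from $-\infty$ between that pole and $k$. It remains to show that $F(k)<0$ when $x>s$.

We have $\tan k(B+z)=\cot k(s-z)$. This is at most $1/(k(s-z))$ for the three terms with $z<s$. For $z=x$ it is at most $1/(k(s-x))+0.02$, because $0<k(x-s)<0.05$. Moreover,
\[
\sum_{z=\pm x,\pm y}\frac1{s-z}=-\frac{2s(2s^2-x^2-y^2)}{(x^2-s^2)(s^2-y^2)}
\le-\frac{4(s-a/2)(s+a/2)}{s(a^2/2-s^2)}\le-20.
\]
The last step uses $s-a/2=5a^2/8$, $s+a/2\ge a$, and $0<s(a^2/2-s^2)\le a^3/8$.

Finally, $20/k\ge20\sqrt2/\pi>9$. The quantity $\pi b/(\sqrt2+a)$ bounds $kb$, increases on $[0,0.1]$, and is less than $1.146$ at $a=0.1$. Thus $\tan kb<2.22$, and $F(k)<8.88+0.02-9<0$.
\end{proof}

\begin{lemma}\label{lem:examples}
The set $\Sigma_a$ contains:
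\begin{itemize}
\item[(i)] $j\pi/\ell$, for all integers $j\ge1$ and all
\[
\ell\in[1-a,1+a]\cup\Big[\sqrt{1+(1-a)^2},\sqrt{1+(1+a)^2}\Big];
\]
\item[(ii)] the point $4\pi/P_0$;
\item[(iii)] the interval $[0,2\pi/p(a)]$, where $p(a)=1+\sqrt{1+a^2}+\sqrt{1+(1-a)^2}$;
\item[(iv)] a point $\pi/(\sqrt2+a)+O(a^2)$, as $a\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we exhibit a bounded solution and apply (Q3). The networks in (i), (ii), and (iv) are covered by Lemma \ref{lem:rect}.

(i) Take the boundary of a square cell of side $\ell\in[1-a,1+a]$. Alternatively, take a zigzag of diagonals in a row of $1\times h$ rectangles, where $h\in[1-a,1+a]$ and $\ell=\sqrt{1+h^2}$. The function equal to $\sin(j\pi x/\ell)$ along this path and zero elsewhere is a solution.

(ii) Take $\bu=0$ and all diagonals parallel to $(1,1)$. At $k=4\pi/P_0$ we have $\cos2k=\cos\sqrt2k$. Hence $f=e^{ik(j_1+j_2)}$ solves Eq.~\eqref{eq:vertex}.

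(iii) Shift the columns alternately up and down, so that $\bu_{(j_1,j_2)}=(0,(-1)^{j_1}a/2)$. The cells are parallelograms, and the Delaunay rule selects their short diagonals. This network is a limit of admissible ones. Every face has sides $l_1=1$, $l_2=\sqrt{1+a^2}$, and $l_3=\sqrt{1+(1-a)^2}$.

Fix $0<k\le2\pi/p(a)$, and put $\theta_m=2\pi l_m/p(a)$ and $s_m=\sin kl_m$ for $m=1,2,3$. The triangle inequality gives $kl_m\le\theta_m<\pi$, so $s_m>0$. Let $z(\theta)=1/s_2+e^{i\theta}/s_3$. Take $f=e^{i(\omega j_1+\theta j_2)}$ on even columns, and multiply this expression by $e^{-i\arg z(\theta)}$ on odd columns. At every vertex, Eq.~\eqref{eq:vertex} reduces to
\[
\frac{\cos\theta}{s_1}+|z(\theta)|\cos\omega=\sum_{m=1}^3\frac{\cos kl_m}{s_m}.
\]
At $\theta=\omega=0$, the left side is $\sum_m1/s_m$, which exceeds the right side. At $\theta=\theta_1$, choose $\omega$ with $|z|\cos\omega=\operatorname{Re}(e^{i\theta_2}z)$. Since $\theta_1+\theta_2+\theta_3=2\pi$, the left side is now $\sum_m\cos\theta_m/s_m$, which is at most the right side. By continuity, there is a real solution $(\theta,\omega)$.

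(iv) Take $\bu_{(j_1,j_2)}=\frac a2((-1)^{j_1},(-1)^{j_2})$, the clustered arrangement that is also extremal in Ref.~\cite{BLS}. Let all diagonals join \emph{even} vertices, those with $j_1+j_2$ even. Every vertex has two axis edges of each length $1\pm a$. An even vertex also has one diagonal of each length $\sqrt2(1\pm a)$ and two of length $\sqrt{2+2a^2}$.

Let $f=1$ on even vertices and $f=\xi$ on odd vertices. Equation \eqref{eq:vertex} holds at odd vertices if
\[
\xi=\frac{\csc k(1+a)+\csc k(1-a)}{\cot k(1+a)+\cot k(1-a)},
\]
which is bounded and continuous near $(k,a)=(\pi/\sqrt2,0)$. At an even vertex, the axis edges then contribute $O(1)$, and each diagonal contributes $\tan(k\ell_e/2)$. Write $k=\pi/(\sqrt2+2\gamma a)$ with $\gamma\in[0.4,0.6]$. After multiplication by $ka$, the equation becomes
\[
\frac1{\gamma-1/\sqrt2}+\frac1{\gamma+1/\sqrt2}+\frac2\gamma+O(a)=0,
\]
where the error is uniform and continuous in $\gamma$. The leading part equals $(4\gamma^2-1)/(\gamma(\gamma^2-1/2))$ and has a simple zero at $\gamma=1/2$. Hence there is a root $\gamma=1/2+O(a)$.
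\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Lemmas \ref{lem:outer} and \ref{lem:star} place $I_1$ between $k_{|\V|}$ and $k_{|\V|+1}$ for every admissible network. This interval is nonempty when $4a+9a^2<2-\sqrt2$, which holds for $a\le0.1$. Theorem \ref{thm:transfer}(b) with $t=0$ handles $I_2$. That interval is nonempty when $P_+(a)<4(1-a)$. This holds for $a\le0.078$, since $P_+$ is increasing and $P_+(0.078)<3.687<4(0.922)$.

(b) Lemma \ref{lem:examples}(i) gives $\pi/(1-a)\in\Sigma_a$, which identifies $\alpha_2$. Lemma \ref{lem:outer} bounds $\alpha_1$ from above and $\beta_2$ from below, and Lemma \ref{lem:star} bounds $\beta_1$ from below. The matching bounds are parts (iii), (ii), and (iv) of Lemma \ref{lem:examples}, where we use $p(a)=P_0-a/\sqrt2+O(a^2)$.

(c) Lemma \ref{lem:examples}(i) gives $[\pi,\pi/(1-a)]\subset\Sigma_a$. The right endpoint reaches $4\pi/P_0$ at $a=(2-\sqrt2)/4$. At $a=0.3$, the lengths in (i) cover $[0.7,1.64]$. Since $1.64>2(0.7)$, the corresponding wavenumbers cover $[\pi/1.64,\infty)$. Since $p(0.3)<3.27<2(1.64)$, part (iii) covers the rest of the half-line. Finally, $\Sigma_a$ increases with $a$.
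\end{proof}

The theorem applies at all four perturbation strengths simulated in Ref.~\cite{MMN}.
\begin{itemize}
\item At $a=0.05$, the ranges $3.63<-\lambda<4.57$ and $10.94<-\lambda<12.27$ lie in true gaps.
\item At $a=0.1$, the range $3.95<-\lambda<4.19$ lies in a true gap. The upper trough was reported at $11.5\lesssim-\lambda\lesssim12.5$. By Lemma \ref{lem:examples}(i), it fills in at least up to $\pi^2/0.81\approx12.18$.
\item At $a=0.2$, the upper gap has closed.
\item At $a=0.3$, there is no gap at any frequency.
\end{itemize}

We next compare displaced points with independently chosen lengths on one fixed combinatorial network. The comparison also shows that Corollary \ref{cor:basic} is sharp.

\begin{proposition}\label{prop:A2}
The following statements hold almost surely.
\begin{itemize}
\item[(a)] Give the triangular lattice independent, identically distributed lengths with support $[\ell_-,\ell_+]$. Each of $(2\pi/(3\ell_-),\pi/\ell_+)$ and $(\pi/\ell_-,4\pi/(3\ell_+))$, if nonempty, is a maximal gap.
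\item[(b)] For $a\le0.1$, the Delaunay network of the $A_2$ URL has a gap on each side of $\pi$. As $a\to0$, the outer edges of these gaps are $2\pi/3+O(a^2)$ and $4\pi/3+O(a^2)$.
\end{itemize}
\end{proposition}

\begin{proof}
The equilateral lattice of side $\ell$ has $2\pi/(3\ell)$ and $4\pi/(3\ell)$ in its spectrum, because coloring its vertices by the cube roots of unity solves Eq.~\eqref{eq:vertex}. A sine wave on a 4-cycle gives $\pi/\ell$. In (a), all patches of the lattices of side $\ell_\pm$ occur to any accuracy. The endpoints in Corollary \ref{cor:basic} therefore belong to the spectrum.

In (b), all displacements have norm at most $r=a/\sqrt2$. Since $1/2+r<\sqrt3/2-2r$, every lattice edge is a Gabriel edge, so the triangulation is unchanged. The lengths lie within $2r$ of $1$. The perimeters are at least $3-3\sqrt3r$, by projection as in Eq.~\eqref{eq:lin}. They are at most $3+3\sqrt3r$, because each face lies in a disk of radius $1/\sqrt3+r$. With these bounds, both intervals of Corollary \ref{cor:basic} are nonempty for $a\le0.1$.

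Now use the second transfer from the proof of Lemma \ref{lem:outer}. Here $\mathbf F_v=0$, so $P_T(k,t)=3+O(a^2)$ uniformly for $k$ in fixed neighborhoods of $2\pi/3$ and $4\pi/3$. Theorem \ref{thm:transfer} extends the gaps to within $O(a^2)$ of these two points. Both points are in the spectrum, because all unperturbed patches occur to any accuracy.
\end{proof}

Independent lengths thus move the outer gap edges at first order in the disorder, while the $A_2$ URL moves them at most at second order. This difference is related to hyperuniformity. When a transfer is summed over a region, only its boundary terms survive. A small transfer can therefore equalize the perimeters only if the total edge length in every region fluctuates at most in proportion to the boundary of that region.

\subsection{Effects of Topological Disorder}

In networks with free boundaries, and in three-dimensional networks, the number of triangles at an edge varies. A fractional decomposition in the manner of Refs.~\cite{KM,CEG} still gives gaps that are independent of the system size.

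\begin{proposition}\label{prop:m}
Suppose that each edge lies in $m_e\ge1$ members of a family of 3-cycles. Let $m=\sup m_e/\inf m_e$ and $\varphi_*=\arccos\frac m{m+1}$. Then $\Sigma(\Gamma)$ is disjoint from
\[
\Big(\frac{\pi-\varphi_*}{\ell_-},\frac\pi{\ell_+}\Big)\cup\Big(\frac\pi{\ell_-},\frac{\pi+\varphi_*}{\ell_+}\Big).
\]
\end{proposition}

\begin{proof}
Weight the edges of each triangle by $w_e=1/m_e$. The random walk on a weighted triangle has trace zero, so its eigenvalues are $1$, $-\xi$, and $-(1-\xi)$ for a real $\xi$. Its determinant is
\[
\xi(1-\xi)=\frac{2w_1w_2w_3}{(w_1+w_2)(w_2+w_3)(w_3+w_1)}.
\]
The logarithm of the right side is concave in the variables $\ln w_i$. Its minimum over a cube $[w,mw]^3$ is thus attained at a corner, which gives $\xi(1-\xi)\ge m/(m+1)^2$. Hence all three eigenvalues are at least $-m/(m+1)$. By Eq.~\eqref{eq:q}, this means that $\sum_{e\in T}w_eq_{\varphi_*}\ge0$. Summing over the triangles gives $\sum_eq_{\varphi_*}\ge0$. For $k$ in either interval, $\sup\varphi_e<\varphi_*$, so Eq.~\eqref{eq:mono} and Lemma \ref{lem:form} apply.
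\end{proof}

For example, the Delaunay tessellation of the body-centered cubic lattice is simplicial and is stable under small displacements. Its edges lie in four or six triangles, and $\ell_+/\ell_-=2/\sqrt3$. With $\varphi_*=\arccos(3/5)$, both intervals are nonempty. Weakly randomized versions of this lattice therefore have both gaps in three dimensions.

We now turn to the square tiling with triangular defects from Ref.~\cite{MMN}, with the defects placed independently. Take the grid $\{0,\dots,n\}^2$ with free boundary. Add a diagonal to each cell with probability $\mathcal D$, in either orientation, and give every edge length $1$. Then $\pi$ is a wavenumber. Let $w_n$ be its distance to the nearest other wavenumber, which is the width of each adjacent gap. Let $j_0\approx2.405$ be the first zero of the Bessel function $J_0$.

\begin{theorem}\label{thm:log}
If $\mathcal D=1$, then $w_n\ge\arccos(2/3)$ for every $n$. If $0<\mathcal D<1$, then
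\[
w_n\sqrt{\ln n}\ \longrightarrow\ \frac{j_0}2\sqrt{\pi\ln\frac1{1-\mathcal D}}\qquad\text{in probability as }n\to\infty.
\]
\end{theorem}

The proof treats the diagonals as obstacles. It adapts the coarse-graining and Faber--Krahn method developed for random walks and Brownian motion among traps \cite{Antal,Sz}.

\begin{proof}
The first claim is Proposition \ref{prop:m} with $m\le2$. For the second, put $\rho=-\ln(1-\mathcal D)$ and $R=\sqrt{\ln n}$. All random assertions below hold with probability tending to one. In particular, there is at least one diagonal, so the network is not bipartite.

By Eq.~\eqref{eq:vertex}, a number $k\notin\pi\Z$ is a wavenumber exactly when $\cos k$ is an eigenvalue of the random walk. Substituting $f=(-1)^{j_1+j_2}g$ gives
\[
1-\cos w_n=\mu_n:=\min_g\frac{W(g)}{\sum_vd_vg_v^2},\qquad
W(g)=\sum_{\rm axis}(g_v-g_w)^2+\sum_{\rm diagonal}(g_v+g_w)^2.
\]
It suffices to prove that $R^2\mu_n\to\pi j_0^2\rho/8$.

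\emph{Upper bound.} Fix $A<2/\rho$. The box contains on the order of $n^2/R^2$ well-separated disks of area $AR^2$. Each disk, with a margin of two cells, is free of diagonals with probability $n^{-\rho A+o(1)}$. Hence at least one is free. Sampling its first Dirichlet eigenfunction gives $R^2\mu_n\le\pi j_0^2/(4A)+o(1)$. Now let $A$ increase to $2/\rho$.

\emph{Coarse graining.} For the lower bound, fix $A>2/\rho$ and $\rho'\in(2/A,\rho)$. By the Chernoff bound, there is $\eta\in(0,1)$ such that any $M$ given cells contain fewer than $\eta M$ diagonals with probability at most $e^{-\rho'M}$. Fix a small $\delta$ and a large $K$. Tile the box by rectangular blocks with sides between $\delta R$ and $2\delta R$. Call a block \emph{sparse} if its density of diagonals is below $\eta$.

A \emph{window} is the intersection of the box with a square of side $KR$ centered at a vertex. The numbers of windows that touch $i=0,1,2$ sides of the box are $O(n^2)$, $O(nR)$, and $O(R^2)$. Each window meets a bounded number of blocks. The sparse ones among them have total area above $2^{-i}AR^2$ with probability $O(n^{-2^{-i}A\rho'})$. Since $A\rho'>2$, a union bound shows that this happens for no window.

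\emph{Localization.} Choose a partition of unity $\sum\chi^2=1$, with bounded overlap and Lipschitz constants $O(1/(KR))$, whose members are supported in windows. Expanding the squares gives $\sum_\chi W(\chi g)\le W(g)+C(KR)^{-2}\sum g_v^2$. Hence some $g$ supported in one window satisfies $\sum g_v^2=1$ and
\[
W(g)\le\big(\mu_n+C(KR)^{-2}\big)\sum_vd_vg_v^2\le C/R^2.
\]
Here and below, $C$ is independent of $\delta$, $\eta$, $K$, and $n$. On a diagonal, $2(g_v^2+g_w^2)=(g_v+g_w)^2+(g_v-g_w)^2$, and two axis edges control the last term. Thus $\sum d_vg_v^2\le4+CW(g)=4+o(1)$.

Let $\bar g$ be the mean of $g$ on a block $\Lambda$ that is not sparse, and let $W_\Lambda$ be the part of $W(g)$ in that block. The Poincar\'e inequality gives $\sum_\Lambda(g_v-\bar g)^2\le C\delta^2R^2W_\Lambda$. On each diagonal,
\[
2\bar g=(g_v+g_w)-(g_v-\bar g)-(g_w-\bar g).
\]
Squaring and summing over the diagonals gives $\eta|\Lambda|\bar g^2\le C\delta^2R^2W_\Lambda$. The blocks that are not sparse therefore carry at most $C\delta^2/\eta$ of $\sum g_v^2$.

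\emph{The Faber--Krahn step.} Let $G$ be the bilinear interpolant of $g$. Then $\int|\nabla G|^2\le W(g)$, and $\int_\Lambda G^2\le\sum_\Lambda g_v^2$ on each block. Also $\int G^2\ge1-o(1)$. Indeed, each vertex of the window can be assigned its own adjacent cell, on which $G-g_v$ is controlled by the axis differences.

Reflect $G$ evenly across the $i$ sides that the window touches, and normalize it in $L^2$. This gives a compactly supported function $\tilde G\in H^1(\mathbb R^2)$ with the same Rayleigh quotient. Outside a set of area at most $AR^2$, its $L^2$ norm is at most $\tau:=C\delta/\sqrt\eta$. The function $(|\tilde G|-\sqrt\tau/R)_+$ is therefore nonzero on an area of at most $(A+\tau)R^2$, and it has norm at least $1-\tau-\sqrt{A\tau}$.

The Faber--Krahn inequality states that a function in $H^1(\mathbb R^2)$ that is nonzero only on an area $A'$ has Rayleigh quotient at least $\pi j_0^2/A'$. It gives
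\[
\big(R^2\mu_n+CK^{-2}\big)\big(4+o(1)\big)\ge\frac{\pi j_0^2\,(1-\tau-\sqrt{A\tau})^2}{A+\tau}.
\]
Let $n\to\infty$, then $\delta\to0$ and $K\to\infty$, and finally let $A$ decrease to $2/\rho$.
\end{proof}

This confirms, to leading order, the monotone dependence on $\mathcal D$ observed in Ref.~\cite{MMN}. It also shows that the gaps of this equilateral model survive the thermodynamic limit only when $\mathcal D=1$.

\section{Conclusions and Outlook}\label{sec:concl}

We proved that the Delaunay networks of weakly randomized lattices have true band gaps. For the $\Z^2$ URL, we located all four edges of the two principal gaps to first order in the disorder, as summarized in Eq.~\eqref{eq:intro}. The outer edges are set by the face perimeters after length has been shared between neighbors. The edges of the central island are set by how far a cycle or path of edges can be stretched or compressed together. Gabriel networks of the $\Z^2$ URL, hard-disk networks, and partially triangulated equilateral square networks lose their gaps to rare patches. In the last case the loss is only logarithmic in the system size, so samples of practical size can still show clear troughs.

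Several questions remain. We have not determined the exact values of $a$ at which the gaps close. Theorem \ref{thm:main} leaves the upper gap undecided for $0.078<a<(2-\sqrt2)/4$, and the lower gap for $0.1<a<0.3$. For stealthy hyperuniform patterns, Theorem \ref{thm:transfer} gives a sufficient condition on edge lengths and perimeters, but we do not know whether these patterns satisfy it. We have also not addressed the localization of eigenmodes that Ref.~\cite{MMN} observes near the edges of the island.

\end{document}
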